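\documentclass[11pt]{amsproc}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\LM}{\mathcal{L}^{\mathrm{Ma}}_s}
\newcommand{\LN}{\tilde{\mathcal{L}}_s}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Transfer operators and singularization]{Eigenfunctions of transfer operators and singularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruggeman and M\"uhlenbruch used the cohomology of the modular group to identify the sum of the $(\pm1)$-eigenspaces of Mayer's transfer operator with the $1$-eigenspace of the nearest integer transfer operator. We derive their theorem from one operator factorization and one geometric series. The resulting bijection is explicit in both directions, respects parity, and exists for all $s\neq\frac12$ with positive real part.
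\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect-intro}

Mayer's transfer operator for the Gauss map \cite{Ma} is
\begin{equation}\label{mayer}
\LM f(z)=\sum_{n\geq1}(z+n)^{-2s}f\Bigl(\frac1{z+n}\Bigr).
\end{equation}
It acts on the functions that are holomorphic for $|z-1|<\frac32$ and continuous up to the boundary. The nearest integer continued fraction leads to a second operator, $\LN(f_1,f_2)=(\tilde f_1,\tilde f_2)$, where
\begin{equation}\label{nicf}
\begin{aligned}
\tilde f_1(z)&=\sum_{n\geq3}(z+n)^{-2s}f_1\Bigl(\frac{-1}{z+n}\Bigr)
 +\sum_{n\geq2}(n-z)^{-2s}f_2\Bigl(\frac1{n-z}\Bigr),\\
\tilde f_2(z)&=\sum_{n\geq2}(z+n)^{-2s}f_1\Bigl(\frac{-1}{z+n}\Bigr)
 +\sum_{n\geq3}(n-z)^{-2s}f_2\Bigl(\frac1{n-z}\Bigr).
\end{aligned}
\end{equation}
It acts on pairs of functions that are holomorphic for $|z|<1$ and continuous up to the boundary. Both operators are defined by these series for $\re s>\frac12$, and by analytic continuation for $\re s>0$, $s\neq\frac12$.

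For $0<\re s<1$, the following is the main theorem of Bruggeman and M\"uhlenbruch \cite[Theorem~1.1]{BM}.

\begin{theorem}\label{thm-main}
If $\re s>0$ and $s\neq\frac12$, then there is a linear bijection
\[
\ker(\LM-1)\oplus\ker(\LM+1)\longrightarrow\ker(\LN-1).
\]
\end{theorem}

The bijection can be written down at once. Put
\[
Ah(z)=(z+1)^{-2s}h\Bigl(\frac1{z+1}\Bigr),
\]
the first term of \eqref{mayer}. An eigenfunction $f$ of $\LM$ with eigenvalue $\e=\pm1$ extends to $\re z>-1$, and its image is the pair
\begin{equation}\label{map}
\begin{aligned}
f_1(z)&=\e F(1+z)+F(-z),\\
f_2(z)&=\e F(z)+F(1-z),
\end{aligned}
\qquad\text{where}\quad F=\sum_{k\geq0}(-\e A)^kf.
\end{equation}

The proof in \cite{BM}, the only earlier one known to us, passes from the two eigenvalue problems to a three term and a four term functional equation. It attaches cocycles to their solutions and compares parabolic with hyperbolic cohomology. It draws on the theory of period functions of Lewis and Zagier \cite{LZ}, and it separates singularities of analytic functions by solving a Cousin problem. None of these steps occurs below. Apart from elementary complex analysis, we use only the continuation and the recurrence of the Hurwitz zeta function.
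\medskip

Several ingredients come from earlier work. The regularized one-sided sums, and the use of an eigenvalue equation to enlarge a domain, are found in \cite{Ma}, \cite{LZ} and \cite{BM}. The splitting of $\LN$ by a reflection is used by Mayer, M\"uhlenbruch and Str\"omberg \cite{MMS}. The series in \eqref{map} is a signed version of the hyperbolic one-sided average in \cite{BM}, which in our notation is $\sum_kA^{2k}$. Sums over the powers of $A$ also arise for the Fibonacci map of Bonanno and Isola \cite{BI}.

The method of comparing eigenfunctions by factoring $1$ minus a transfer operator comes from the study of induced maps; see Prellberg and Slawny \cite{PS} and, for the Farey and Gauss maps, Isola \cite[\S3]{Is}. Adam and Pohl \cite{AP} give explicit isomorphisms of eigenspaces for operators related by inducing on parabolic elements of Hecke triangle groups. The contribution of this note is the factorization for the pair \eqref{mayer}, \eqref{nicf} in Proposition~\ref{prop-factor}, and the observation that it yields the whole theorem.

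\subsection{Singularization of continued fractions}
The proof rests on the identity
\begin{equation}\label{sing}
\cfrac1{1+\cfrac1{w}}=1-\frac1{w+1}.
\end{equation}
It removes a partial quotient $1$ from a continued fraction, at the price of a sign. This classical operation is called singularization, and it is the way to pass from regular to nearest integer continued fractions; see Kraaikamp \cite{Kr}. We apply it to the terms of \eqref{mayer}. No fact about continued fractions other than \eqref{sing} is needed.

\section{Definitions and results}\label{sect-def}

In \S\ref{sect-sums} we introduce the operators of the proof. In \S\ref{sect-steps} we state four propositions and deduce Theorem~\ref{thm-main} from them. The remarks in \S\ref{sect-back} are not used elsewhere.

Throughout, $\re s>0$, $s\neq\frac12$, and $\e\in\{1,-1\}$. Complex powers are principal values. We write $\Hol(U)$ for the space of all holomorphic functions on $U$, and
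\[
H_a=\{z\in\C:\re z>a\},\qquad H=H_{-1},\qquad D=\{z\in\C:|z|<1\}.
\]

\subsection{One-sided sums}\label{sect-sums}
The Hurwitz zeta function $\zeta(2s,a)$ is the continuation of $\sum_{n\geq0}(a+n)^{-2s}$. It is holomorphic for $s\neq\frac12$, $\re a>0$, and satisfies
\begin{equation}\label{hurwitz}
\zeta(2s,a)=a^{-2s}+\zeta(2s,a+1).
\end{equation}
For an integer $m\geq1$ put
\begin{equation}\label{Lm}
L_mh(z)=h(0)\,\zeta(2s,z+m)
+\sum_{n\geq m}(z+n)^{-2s}\Bigl(h\Bigl(\frac1{z+n}\Bigr)-h(0)\Bigr).
\end{equation}

\begin{lemma}\label{lem-sums}
Let $c\geq0$, and let $h$ be holomorphic on an open set containing $0$ and $\Delta_c=\{1/w:\re w>c\}$. Then $L_mh\in\Hol(H_{c-m})$. As a function of $s$, it is the analytic continuation of $\sum_{n\geq m}(z+n)^{-2s}h\bigl(\frac1{z+n}\bigr)$ from $\re s>\frac12$.
\end{lemma}

\begin{proof}
For $z\in H_{c-m}$ and $n\geq m$ we have $1/(z+n)\in\Delta_c$, so each term of \eqref{Lm} is holomorphic in $(s,z)$. The $n$-th term is $O(n^{-2\re s-1})$, locally uniformly in $(s,z)$. For $\re s>\frac12$ the contributions of $h(0)$ cancel.
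\end{proof}

We use the lemma for
\[
\Delta_1=\{|z-\tfrac12|<\tfrac12\},\qquad
\Delta_{1/2}=\{|z-1|<1\},\qquad
\Delta_0=H_0.
\]
Set $L=L_1$, $B=L_2$, and
\[
Rh(z)=h(1-z),\qquad Q_\e h=\e h+Rh.
\]
Since $\Delta_0\subset H$ and $\Delta_1\subset D$, we have linear maps
\[
A,L:\Hol(H)\to\Hol(H),\qquad
B:\Hol(D)\to\Hol(H),\qquad
R,Q_\e:\Hol(H)\to\Hol(D).
\]
Restriction to $D$ is left implicit. By \eqref{hurwitz} and \eqref{Lm},
\begin{equation}\label{split}
L=A+B\quad\text{on }\Hol(H),\qquad L_3h(z)=Bh(z+1).
\end{equation}

\subsection{Eigenfunctions on a half-plane and the factorization}\label{sect-steps}
The first two propositions, proved in \S\ref{sect-domains}, move both eigenvalue problems to the space $\Hol(H)$.

\begin{proposition}\label{prop-mayer}
Restriction is a bijection from the kernel of $1-\e L$ in $\Hol(H)$ onto $\ker(\LM-\e)$.
\end{proposition}

Let $E_\e$ be the space of $(f_1,f_2)\in\ker(\LN-1)$ with $f_1(z)=\e f_2(-z)$.

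\begin{proposition}\label{prop-nicf}
We have $\ker(\LN-1)=E_1\oplus E_{-1}$. The map $(f_1,f_2)\mapsto F=Bf_2$ is a bijection from $E_\e$ onto the kernel of $1-BQ_\e$ in $\Hol(H)$. Its inverse is determined by $f_2=Q_\e F$.
\end{proposition}

The other two, proved in \S\ref{sect-factor}, compare these kernels.

\begin{proposition}\label{prop-factor}
On $\Hol(H)$ we have
\begin{equation}\label{factor}
1-BQ_\e=(1-\e L)(1+\e A).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop-invert}
The operator $1+\e A$ is bijective on $\Hol(H)$. Its inverse sends $f$ to the locally uniformly convergent series $\sum_{k\geq0}(-\e A)^kf$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Consider the maps
\[
E_\e\xrightarrow{\ Bf_2\ }\ker(1-BQ_\e)
\xrightarrow{\ 1+\e A\ }\ker(1-\e L)
\xrightarrow{\ \text{restrict}\ }\ker(\LM-\e).
\]
The first is bijective by Proposition~\ref{prop-nicf}, the second by Propositions \ref{prop-factor} and~\ref{prop-invert}, and the third by Proposition~\ref{prop-mayer}. Their composite is
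\[
(f_1,f_2)\longmapsto f=(1+\e A)Bf_2,
\]
and its inverse is \eqref{map}. Now take the direct sum over $\e=\pm1$.
\end{proof}

\subsection{Invariant densities and the Selberg zeta function}\label{sect-back}
Let $\phi=\frac{1+\sqrt5}2$. For $s=1$ and $\e=1$, the correspondence applied to the Gauss density gives
\[
f(z)=\frac1{1+z},\qquad F(z)=\frac1{\phi+z},\qquad
f_2(z)=\frac1{\phi+z}+\frac1{\phi^2-z},
\]
as one sees by checking $F+AF=f$. Up to normalization, $F$ and $f_2$ are the known invariant densities of two versions of the nearest integer map. The Perron--Frobenius operators of these versions are $BQ_1$ and $Q_1B$ at $s=1$; see Boca and Siskaki \cite[\S\S2--3]{BS}.

The Selberg zeta function of the modular group is expressed in \cite{MMS} as the Fredholm determinant of the nearest integer operator divided by a correction $\det(1-\mathcal K_s)$. The correction accounts for a closed geodesic that is counted twice. As described in \cite{BM}, the operator $\mathcal K_s$ is built from $h\mapsto(z+3)^{-2s}h\bigl(\frac{-1}{z+3}\bigr)$. This is $A^2$ conjugated by the translation $z\mapsto z+1$. So the two extra factors $1+A$ and $1-A$ in \eqref{factor} match that correction.

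\section{The transfer operators on disks and half-planes}\label{sect-domains}

For each operator, two applications of the eigenvalue equation give all the analytic continuation that we need.

\subsection{The Mayer operator}

\begin{proof}[Proof of Proposition~\ref{prop-mayer}]
The disk $|z-1|\leq\frac32$ lies in $H$, and $L$ and $\LM$ are given by the same formula. So restriction maps the first kernel to the second. It is injective by the identity theorem.

Suppose that $f=\e\LM f$. The disk $|z-1|<\frac32$ contains $0$ and $\Delta_{1/2}$. By Lemma~\ref{lem-sums}, the function $\e Lf$ extends $f$ from this open disk to $H_{-1/2}$. This half-plane contains $0$ and $\Delta_0$, so a second application of $\e L$ extends $f$ to $H$. The equation $f=\e Lf$ holds on $H$ by the identity theorem.
\end{proof}

\subsection{The nearest integer operator}

\begin{proof}[Proof of Proposition~\ref{prop-nicf}]
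Write $\check h(z)=h(-z)$, and put $u=B\check f_1$ and $v=Bf_2$. By Lemma~\ref{lem-sums} and \eqref{split}, the definition \eqref{nicf} reads
\begin{equation}\label{uv}
\LN(f_1,f_2)(z)=\bigl(u(1+z)+v(-z),\;u(z)+v(1-z)\bigr)\qquad(z\in D).
\end{equation}
The involution $(f_1,f_2)\mapsto(\check f_2,\check f_1)$ interchanges $u$ and $v$, so by \eqref{uv} it commutes with $\LN$. Hence $\ker(\LN-1)=E_1\oplus E_{-1}$.

The $\e$-eigenspace of the involution consists of the pairs $(\e\check g,g)$. For these $u=\e v$, and \eqref{uv} shows that $\LN$ acts by $g\mapsto Q_\e Bg$. Thus $g=f_2$ identifies $E_\e$ with the space of those solutions $g\in\Hol(D)$ of
\begin{equation}\label{scalar}
g=Q_\e Bg
\end{equation}
that extend continuously to the closed disk.

This last condition is automatic. Since $Bg\in\Hol(H)$, equation \eqref{scalar} extends $g$ to the strip $-1<\re z<2$. The strip contains $0$ and $\Delta_{1/2}$, so $Bg\in\Hol(H_{-3/2})$ by Lemma~\ref{lem-sums}. Now \eqref{scalar} extends $g$ to the strip $-\frac32<\re z<\frac52$, which contains the closed disk.

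So $E_\e$ is identified with the kernel of $1-Q_\e B$ in $\Hol(D)$. Finally, $B$ and $Q_\e$ are mutually inverse maps between $\ker(1-Q_\e B)$ and $\ker(1-BQ_\e)$, because both kernels parametrize the solutions of the system $F=Bg$, $g=Q_\e F$.
\end{proof}

\section{Singularization and factorization}\label{sect-factor}

It remains to prove the identity \eqref{factor} and to invert its second factor.

\subsection{The operator identity}

\begin{proof}[Proof of Proposition~\ref{prop-factor}]
We first show that
\begin{equation}\label{LA}
LA=BR\quad\text{on }\Hol(H).
\end{equation}
Let $h\in\Hol(H)$, $z\in H$, $n\geq1$, and $w=z+n$. Both $w$ and $1+1/w$ have positive real part, so $w^{-2s}(1+1/w)^{-2s}=(w+1)^{-2s}$. With \eqref{sing} this gives
\[
(z+n)^{-2s}(Ah)\Bigl(\frac1{z+n}\Bigr)
=(z+n+1)^{-2s}(Rh)\Bigl(\frac1{z+n+1}\Bigr).
\]
Moreover $Ah(0)=h(1)=Rh(0)$. By \eqref{Lm}, the difference $LAh(z)-BRh(z)$ is therefore $h(1)$ times
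\[
\zeta(2s,z+1)-\zeta(2s,z+2)-\sum_{n\geq1}\bigl((z+n)^{-2s}-(z+n+1)^{-2s}\bigr).
\]
Since $\re s>0$, the sum telescopes to $(z+1)^{-2s}$. The expression vanishes by \eqref{hurwitz}, which proves \eqref{LA}.

From \eqref{split} and \eqref{LA} we obtain
\[
(1-\e L)(1+\e A)=1-\e(L-A)-LA=1-\e B-BR=1-BQ_\e.\qedhere
\]
\end{proof}

\subsection{The geometric series}

\begin{proof}[Proof of Proposition~\ref{prop-invert}]
For $z\in H$ put $q_{-1}=z$, $q_0=1$ and $q_{k+1}=q_k+q_{k-1}$. For $k\geq0$ we have $\re q_k>0$, and $q_{k-1}/q_k$ is the image of $z$ under the $k$-th iterate of the self-map $z\mapsto1/(z+1)$ of $H$. Induction on $k$ gives
\[
A^kf(z)=q_k^{-2s}f(q_{k-1}/q_k)\qquad(f\in\Hol(H)).
\]
With $\phi=\frac{1+\sqrt5}2$, the solution of the recurrence is
\[
\sqrt5\,q_k=\phi^k(z+\phi)-(-\phi)^{-k}(z-\phi^{-1}).
\]
Hence, locally uniformly on $H$, we have $\phi^{-k}q_k\to(z+\phi)/\sqrt5\in H_0$ and $q_{k-1}/q_k\to\phi^{-1}$. It follows that
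\[
A^kf(z)=O(\phi^{-2k\re s})
\]
locally uniformly. As $\re s>0$, the series $Gf=\sum_{k\geq0}(-\e A)^kf$ converges in $\Hol(H)$. The operator $A$ may be applied term by term, and telescoping gives $(1+\e A)Gf=f=G(1+\e A)f$.
\end{proof}

\end{document}
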